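\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Automaticity of the Liouville function]{The automaticity and communication complexity of the Liouville function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an automaton which reads the digits of an integer $n\le x$ and outputs the Liouville function $\lambda(n)$ needs at least $x^{1/300}$ states when $x$ is large. We also prove that two parties holding the upper and lower halves of the digits must exchange linearly many bits to compute $\lambda(n)$ deterministically. Both results come from a lower bound for the rank of the matrix $(\lambda(aQ+r))$. The proof is elementary, and it gives a gap theorem: a completely multiplicative function with finitely many values and no zeros is either automatic or has automaticity at least a power of $x$.
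\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Liouville function $\lambda(n)$ records the parity of the number of prime factors of $n$, and is expected to be hard to compute from the digits of $n$. A basic measure of this hardness is the amount of information about one part of the digits that is needed in order to process the rest. For a device that reads the digits in order, this is measured by automaticity \cite{SB,shallit}, the number of states needed to handle all $n\le x$. If information may travel in both directions, it is measured by communication complexity.

For the primes such bounds go back to Hartmanis and Shank \cite{HS}. Shallit \cite{shallit} proved that the primes and the squarefree numbers have automaticity at least a power of $x$, and Dubbe \cite{dubbe} obtained $x^{1-o(1)}$ for the primes. These arguments use residue classes that the set avoids, and so they do not apply to $\lambda$.

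The corresponding results for $\lambda$ are qualitative. Coons \cite{coons} proved that $\lambda$ is not automatic, and the automatic completely multiplicative functions have since been classified \cite{KK,li,konieczny}, confirming conjectures from \cite{BBC,AG}. By a theorem of Karp \cite{karp}, non-automaticity forces automaticity at least $c\log x$ for infinitely many $x$. The correlation estimates of Green \cite{green}, Bourgain \cite{bourgain} and M\"ullner \cite{mullner} concern bounded depth circuits, Walsh functions and fixed automata respectively. To our knowledge it has remained open whether the automaticity of $\lambda$ is at least a power of $x$, and whether its communication complexity is linear in the number of digits.

We answer both questions affirmatively. Our main result implies that for every large power $Q$ of the base, the matrix $(\lambda(aQ+r))$, with $1\le a\le Q^6$ and $0\le r<Q$, has rank greater than $Q^{1/42}$ (Theorem~\ref{main}). A bound of the same kind holds for every non-automatic completely multiplicative function with finitely many values and no zeros (Corollary~\ref{allcuts}).

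No information about zeros of $L$-functions enters the rank bound. The main tool says that a sequence of vectors in a space of small dimension is, apart from a few terms, spanned by its restriction to a typical residue class modulo a typical prime (Theorem~\ref{span}). Its role resembles that of Tao's entropy decrement argument \cite{tao}, with dimension in place of entropy and with polynomial losses. We prove it by combining the large sieve with the rescaling of vectors used by Barthe \cite{barthe} and Forster \cite{forster}. Two applications of this tool turn small rank into a linear recurrence that holds at almost all integers in a long range, and multiplicativity then rules out the recurrence.

In Section~\ref{apps} we determine the deterministic communication complexity of these functions up to a constant factor, wherever the string of digits is cut (Theorem~\ref{comm}). We then prove the gap theorem for automaticity (Theorem~\ref{gap}), which is a quantitative form of the classification mentioned above for functions without zeros. Our results concern exact computation, and we have not optimized the exponents.

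\section{Definitions and preliminaries}
\label{defns}

Throughout, $b\ge2$ and $g\ge2$ are integers, $\mathbb N=\{1,2,\dots\}$, and $\mu_g$ is the group of complex $g$th roots of unity. The letters $p$ and $\ell$ denote primes. Ranks are taken over $\mathbb C$.

\begin{definition}
A function $f$ on $\mathbb N$ is \textbf{completely multiplicative} if $f(mn)=f(m)f(n)$ for all $m,n$. We write $\mathcal M_g$ for the set of completely multiplicative functions $\mathbb N\to\mu_g$. The \textbf{Liouville function} is the element $\lambda$ of $\mathcal M_2$ with $\lambda(p)=-1$ for every $p$.
\end{definition}

Every completely multiplicative complex function with finitely many values and no zeros belongs to some $\mathcal M_g$.

\begin{definition}
The \textbf{automaticity} $\mathcal A_{f,b}(x)$ is the least number of states in a deterministic finite automaton with output which, for each $1\le n\le x$, reads the base $b$ expansion of $n$ and outputs $f(n)$. We take the minimum over both reading directions. The function $f$ is \textbf{$b$-automatic} if a single automaton works for all $n$.
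\end{definition}

Being $b$-automatic does not depend on the reading direction, and is unchanged when $b$ is replaced by a power of $b$ (see \cite{AS}).

\begin{example}\label{mock}
Suppose that $f\in\mathcal M_g$, and that for $\ell\nmid n$ the value $f(n)$ depends only on $n$ modulo $\ell^e$. Then $f$ is $\ell$-automatic. Indeed, an automaton that starts at the least significant digit can count zeros modulo $g$ until it meets a nonzero digit, and then store $e$ digits.
\end{example}

\begin{definition}
For $A,Q\in\mathbb N$, the \textbf{digit matrix} of $f$ is
\[
M_f(A,Q)=\big(f(aQ+r)\big)_{1\le a\le A,\ 0\le r<Q}.
\]
\end{definition}

When $Q=b^k$, row $a$ lists the outputs for all the ways of following the expansion of $a$ by $k$ more digits.

\begin{lemma}\label{easy}
Let $f\in\mathcal M_g$.
\begin{enumerate}
\item If $(A+1)b^k\le x$, then $\mathcal A_{f,b}(x)\ge\rank M_f(A,b^k)$.
\item If $A'\le A$ and $Q'\mid Q$, then $\rank M_f(A',Q')\le\rank M_f(A,Q)$.
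\end{enumerate}
\end{lemma}

\begin{proof}
If the automaton starts at the most significant digit, then its state after reading $a$ determines row $a$. If it starts at the other end, then its state after reading the $k$ digits of $r$ determines column $r$. The number of distinct rows and the number of distinct columns are both at least the rank, which proves (1). For (2), put $d=Q/Q'$ and use $f(aQ+dr)=f(d)f(aQ'+r)$.
\end{proof}

\begin{definition}
Suppose that one party is given a row index of a matrix $M$ and another is given a column index. The \textbf{communication complexity} $\operatorname{CC}(M)$ is the least worst-case number of bits in a deterministic protocol whose transcript determines the corresponding entry. A \textbf{rectangle} is the product of a set of rows and a set of columns.
\end{definition}

A protocol with $c$ bits partitions $M$ into at most $2^c$ rectangles on which $M$ is constant. This gives the rank bound of Mehlhorn and Schmidt \cite{MS},
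\begin{equation}\label{logrank}
\operatorname{CC}(M)\ge\log_2\rank M.
\end{equation}

\begin{definition}
Let $v_\ell(g)$ be the exponent of $\ell$ in $g$. We put
\[
q_g(b)=\prod_{\ell\mid b}\ell^{\,v_\ell(g)+2}.
\]
\end{definition}

\begin{lemma}\label{root}
If $w\equiv1\pmod{q_g(b)}$ and $Q$ is a power of $b$, then $w\equiv\rho^g\pmod Q$ for some integer $\rho$ coprime to $Q$.
\end{lemma}

\begin{proof}
The $\ell$-adic logarithm is an isomorphism from $1+\ell^j\mathbb Z_\ell$ to $\ell^j\mathbb Z_\ell$ for each $j\ge2$. Hence every element of $1+\ell^{v_\ell(g)+2}\mathbb Z_\ell$ is the $g$th power of an element of $1+\ell^2\mathbb Z_\ell$. Now apply the Chinese remainder theorem.
\end{proof}

We will use the following three published results. The first is Edmonds' base packing theorem, in the case of vectors.

\begin{theorem}[\cite{edmonds}]\label{packing}
Let a finite indexed family of vectors in a $d$-dimensional space $E$ be given. Suppose that for every subspace $F\subseteq E$, at least $t(d-\dim F)$ members of the family lie outside $F$, where $t\in\mathbb N$. Then the family contains $t$ bases of $E$ with pairwise disjoint index sets.
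\end{theorem}

The second is the large sieve inequality, restricted to prime moduli.

\begin{theorem}[\cite{MV}]\label{sieve}
Let $a_n$ be complex numbers indexed by $Z$ consecutive integers. Then
\[
\sum_{p\le\sqrt Z}p\sum_{c \bmod p}\Big|\sum_{n\equiv c\ (p)}a_n-\frac1p\sum_na_n\Big|^2\le2Z\sum_n|a_n|^2.
\]
\end{theorem}

The third is needed only for Corollary~\ref{nfa}.

\begin{theorem}[\cite{AUY}]\label{cover}
If a matrix $M$ with entries $\pm1$ is covered by $N\ge2$ rectangles, on each of which it is constant, then $\operatorname{CC}(M)=O(\log^2N)$.
\end{theorem}

\section{Spanning by residue classes and the rank of digit matrices}
\label{ranks}

\begin{theorem}\label{span}
Let $x_n$ be vectors in a complex vector space, indexed by $Z$ consecutive integers, whose span has dimension at most $D$. Suppose that $D\ge1$ and $D/Z\le\varepsilon\le1$. Then there is a subspace $E$ with the following properties.
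\begin{enumerate}
\item $x_n\in E$ for all but at most $\varepsilon Z$ indices $n$.
\item Let $\beta_p$ be the proportion of classes $c$ modulo $p$ for which the span of $\{x_n: n\equiv c \pmod p\}$ does not contain $E$. Then
\[
\sum_{p\le\sqrt Z}\beta_p\le\frac{8D^2}{\varepsilon}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=\lfloor\varepsilon Z/D\rfloor$, so that $t\ge1$ and $t\ge\varepsilon Z/(2D)$. For a subspace $F$ of the span of the $x_n$, let $\nu(F)$ be the number of $n$ with $x_n\in F$. Choose $E$ among these subspaces to maximize the integer $\nu(F)-t\dim F$. Comparison with the whole span gives $\nu(E)\ge Z-tD$, which proves (1).

Let $d=\dim E$. If $d=0$ then (2) is trivial, so assume that $d\ge1$. By maximality, $\nu(E)-\nu(F)\ge t(d-\dim F)$ for every $F\subseteq E$. Theorem~\ref{packing} gives disjoint index sets $S_1,\dots,S_t$, each of which indexes a basis of $E$. Let $S$ be their union, and identify $E$ with $\mathbb C^d$.

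We now rescale these vectors. For $\theta\in\mathbb R^S$ define
\[
G(\theta)=\sum_{n\in S}e^{\theta_n}x_nx_n^*,\qquad
\Phi(\theta)=\log\det G(\theta)-\frac1t\sum_{n\in S}\theta_n.
\]
The matrix $G(\theta)$ is positive definite and dominates the partial sum over each $S_i$. Therefore $\log\det G(\theta)\ge\sum_{n\in S_i}\theta_n+\kappa_i$, where $\kappa_i$ is a real number independent of $\theta$. Averaging over $i$ shows that $\Phi$ is bounded below. So $\Phi(\theta)+t^{-1}(1+|\theta|^2)^{1/2}$ attains a minimum. At a minimum point we have, with $G=G(\theta)$,
\[
e^{\theta_n}x_n^*G^{-1}x_n-\frac1t=\frac{\partial\Phi}{\partial\theta_n}\le\frac1t\qquad(n\in S).
\]
Put $Y_n=e^{\theta_n}G^{-1/2}x_nx_n^*G^{-1/2}$ for $n\in S$, and $Y_n=0$ for the other indices. Then $\sum_nY_n=I_d$. Each $Y_n$ is positive semidefinite of rank at most one, so its Hilbert--Schmidt norm satisfies $\|Y_n\|=\tr Y_n\le2/t$. It follows that $\sum_n\|Y_n\|^2\le2d/t$. Applying Theorem~\ref{sieve} to each matrix entry and adding, we get
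\begin{equation}\label{variance}
\sum_{p\le\sqrt Z}p\sum_{c\bmod p}\Big\|\sum_{n\equiv c\ (p)}Y_n-\frac1pI_d\Big\|^2\le\frac{4Zd}{t}\le\frac{8D^2}{\varepsilon}.
\end{equation}

If the span of the vectors in class $c$ does not contain $E$, then $\sum_{n\equiv c}Y_n$ is singular. The matrix inside the norm then has the eigenvalue $-1/p$, so its squared norm is at least $p^{-2}$. There are $\beta_pp$ such classes, and so $p$ contributes at least $\beta_p$ to the left side of (\ref{variance}).
\end{proof}

We can now prove the main rank bound.

\begin{theorem}\label{main}
Let $f\in\mathcal M_g$, and suppose that $f(w)\ne1$ for some positive integer $w\equiv1\pmod{q_g(b)}$. Then
\[
\rank M_f(Q^6,Q)>Q^{1/42}
\]
for every power $Q$ of $b$ that is sufficiently large in terms of $b$, $g$ and $w$.
\end{theorem}

\begin{proof}
We assume throughout that $Q$ is large, and all asymptotic notation refers to $Q\to\infty$ with $b,g,w$ fixed. Put
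\[
R=\lfloor Q^{1/42}\rfloor,\qquad\Delta=R^2,\qquad\varepsilon=Q^{-7/20},\qquad K=\mathbb Q(\mu_g),
\]
and suppose for a contradiction that the rank is at most $R$. For a polynomial $P(z)=\sum_i\gamma_iz^i$ and $n\in\mathbb N$, write
\[
P[n]=\sum_i\gamma_if(n+iQ).
\]
If $C$ is another polynomial, then $(CP)[n]$ is a linear combination of the numbers $P[n+iQ]$ with $0\le i\le\deg C$. We will prove three facts, which give increasingly strong forms of periodicity, and deduce that $f(w)=1$.

\medskip\noindent
\textbf{Fact 1:} If $Q^2\le Y\le Q^7/2$, then there is $P\in K[z]$ with $\deg P\le\Delta$ and $P(0)\ne0$ such that $P[n]=0$ for all but at most $6\varepsilon Y$ positive integers $n\le Y$.
\medskip

Let $u_r$, for $0\le r<Q$, be the columns of $M_f(Q^6,Q)$, so that $u_r(a)=f(aQ+r)$. Their span $U$ has dimension at most $R$. Apply Theorem~\ref{span} to these vectors with $D=R$. We obtain a subspace $E$ and proportions $\beta_p$ such that
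\begin{equation}\label{beta1}
\sum_{p\le\sqrt Q}\beta_p\le8R^2/\varepsilon,
\end{equation}
and such that $\mathcal G=\{r:u_r\in E\}$ has at least $(1-\varepsilon)Q$ elements.

Consider a prime $p\in(\sqrt Q/2,\sqrt Q]$. It exceeds $b$, so it does not divide $Q$. Call an integer $c\in[0,p)$ \emph{good} if the span of the $u_{r'}$ with $r'\equiv-cQ\pmod p$ contains $E$. Exactly $\beta_pp$ values of $c$ are not good. For each $r'$ in this class, $r''=(cQ+r')/p$ is an integer in $[0,Q)$, and
\[
u_{r'}(pj+c)=f\big(p(jQ+r'')\big)=f(p)\,u_{r''}(j)
\]
whenever $j\ge1$ and $pj+c\le Q^6$. Taking linear combinations, we see that for good $c$ and $r\in\mathcal G$,
\begin{equation}\label{restrict}
j\mapsto u_r(pj+c)\ \text{ is the restriction of an element of }U.
\end{equation}

Next let $X=\lceil Y/Q\rceil\ge Q$, and let $\mathcal I$ consist of the first $X$ integers greater than $\sqrt Q$. For $a\in\mathcal I$ we have $a+\Delta\le Q^6$, so we may define the vector
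\[
W_a=\big(u_r(a+i)\big)_{r\in\mathcal G,\ 0\le i\le\Delta}.
\]
The $W_a$ span a space of dimension at most $R(\Delta+1)\le2R^3$. A second application of Theorem~\ref{span} gives a subspace $E'$ containing $W_a$ for all but at most $\varepsilon X$ indices $a\in\mathcal I$, with proportions $\beta'_p$ satisfying
\begin{equation}\label{beta2}
\sum_{p\le\sqrt Q}\beta'_p\le32R^6/\varepsilon.
\end{equation}

We claim that $\dim E'\le R$. By (\ref{beta1}) and (\ref{beta2}),
\[
\sum_{p\le\sqrt Q}\big((\Delta+1)\beta_p+\beta'_p\big)\le48R^6/\varepsilon\le48\,Q^{69/140}.
\]
There are $\gg\sqrt Q/\log Q$ primes in $(\sqrt Q/2,\sqrt Q]$, so one of them satisfies $(\Delta+1)\beta_p+\beta'_p<1/2$. Since also $\Delta<p/2$, there is an integer $c$ with $0\le c<p-\Delta$ such that $c,c+1,\dots,c+\Delta$ are all good, and such that the span of the $W_a$ with $a\equiv c\pmod p$ contains $E'$. Write these $a$ as $pj+c$, where $j\ge1$ because $a>p$. By (\ref{restrict}), every column of the matrix with rows $W_{pj+c}$ is the restriction of an element of $U$. That matrix therefore has rank at most $R$, which proves the claim.

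For $r\in\mathcal G$ and $a\in\mathcal I$ with $W_a\in E'$, let
\[
y_{a,r}=\big(u_r(a+i)\big)_{0\le i\le\Delta}\in K^{\Delta+1}.
\]
For fixed $r$ these vectors lie in a coordinate projection of $E'$, which has dimension at most $R$. Choose $\mathcal G_0\subseteq\mathcal G$ of size at most $R$ whose columns span all the $u_r$ with $r\in\mathcal G$. Each $y_{a,r}$ is a linear combination of the $y_{a,r_0}$ with $r_0\in\mathcal G_0$. Hence all the $y_{a,r}$ together span a space of dimension at most $R^2=\Delta$, and they satisfy a common nonzero linear equation with coefficients in $K$. In other words, there is a nonzero $P\in K[z]$ of degree at most $\Delta$ with $P[aQ+r]=0$ for all these pairs $(a,r)$.

The number of $n\le Y$ that do not come from such a pair is at most
\[
(\sqrt Q+1)Q+2\varepsilon XQ\le5\varepsilon Y.
\]
Dividing $P$ by a power of $z$ makes $P(0)\ne0$. This translates the exceptional set to the right and adds at most $\Delta Q\le\varepsilon Y$ exceptions, so Fact 1 is proved.

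\medskip\noindent
\textbf{Fact 2:} Let $\mathcal E=\{n\in\mathbb N:f(n+Q)\ne f(n)\}$. If $Q^2\le Y\le Q^{13/2}$, then $|\mathcal E\cap[1,Y]|\le Q^{-1/70}Y$.
\medskip

Put $H=g\Delta^2$. Since $2HY\le Q^7/2$, we may take the polynomial $P$ given by Fact 1 for the range $[1,2HY]$. It is not constant, because $f$ has no zeros. For $1\le m\le H$ let
\[
P_m(z)=\prod_\alpha(z-\alpha^m),
\]
where $\alpha$ runs over the roots of $P$ with multiplicity. Let $\Pi$ be the monic greatest common divisor of $P_1,\dots,P_H$.

We first show that $\Pi$ is a power of $z-1$. Let $\zeta$ be a root of $\Pi$. For every $m\le H$ there is a root $\alpha_m\ne0$ of $P$ with $\alpha_m^m=\zeta$. Two of $\alpha_1,\dots,\alpha_{\Delta+1}$ coincide, say $\alpha_m=\alpha_{m'}$ with $m<m'$. Then $\alpha_m^{m'-m}=1$, so $\zeta$ is a root of unity of order at most $\Delta$. Suppose that a prime $\ell$ divides this order, and let $m=\ell^i$ be the least power of $\ell$ greater than $g\Delta$. Then $m\le g\Delta\ell\le H$, and $\alpha_m$ is a root of unity whose order is divisible by $\ell^{i+1}$. Its degree over $\mathbb Q$ is at least $\varphi(\ell^{i+1})\ge\ell^i>g\Delta$. But a root of $P$ has degree at most $\Delta[K:\mathbb Q]\le g\Delta$. This contradiction shows that $\zeta=1$, so $\Pi=(z-1)^e$ with $0\le e\le\Delta$.

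We can write
\begin{equation}\label{bezout}
(z-1)^e=\sum_{m=1}^HC_mP_m,\qquad\deg C_m\le\Delta.
\end{equation}
To get the degree bound, start from any B\'ezout identity, reduce $C_2,\dots,C_H$ modulo $P_1$, and adjust $C_1$. Then $C_1P_1$ has degree at most $2\deg P_1$.

Call $n\le Y$ \emph{clean} if $P[mn+iQ]=0$ for all $1\le m\le H$ and $0\le i\le3gH\Delta$. All the arguments $mn+iQ$ are at most $2HY$. By Fact 1, the number of $n\le Y$ that are not clean is at most
\[
H\cdot4gH\Delta\cdot12\varepsilon HY=48g^4\Delta^7\varepsilon Y\le48g^4Q^{-1/60}Y\le Q^{-1/70}Y.
\]
It remains to show that a clean $n$ is not in $\mathcal E$.

The polynomial $\widetilde P_m(z)=P_m(z^m)$ is divisible by $P$, and complete multiplicativity gives
\[
f(m)\,P_m[n+jQ]=\widetilde P_m[mn+mjQ].
\]
The right side is a linear combination of the $P[mn+(mj+i)Q]$ with $0\le i\le m\Delta$. As $n$ is clean, we get $P_m[n+jQ]=0$ for $m\le H$ and $0\le j\le(g+1)\Delta$. By (\ref{bezout}), the $e$th difference of the sequence $j\mapsto f(n+jQ)$ vanishes for $0\le j\le g\Delta$. On this range the sequence therefore agrees with a polynomial $h$ of degree less than $\Delta$. Now $h^g-1$ has degree less than $g\Delta$ and has $g\Delta+1$ zeros. So $h$ is constant and $f(n+Q)=f(n)$, which proves Fact 2.

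The next step extends this periodicity over long distances by repeated division, in the manner of Erd\H{o}s' characterization of the logarithm \cite{erdos}.

\medskip\noindent
\textbf{Fact 3:} If $Q^3\le Y\le Q^{13/2}/2$, then there is a set $\mathcal B$ of at most $Q^{-1/80}Y$ integers in $[1,Y]$ with the following property. If $n,n'\in[1,Y]\setminus\mathcal B$ are integers with $n\equiv n'\pmod Q$ and $|n-n'|\le Y/Q^2$, then $f(n)=f(n')$.
\medskip

Let $s=b+1$, which is coprime to $Q$. For $j\ge0$ define $\sigma_j(n)=(n+iQ)/s^j$, where $i$ is the unique integer in $[0,s^j)$ for which this is an integer. Then $\sigma_{j+1}=\sigma_1\circ\sigma_j$. The map $\sigma_j$ is at most $s^j$-to-one, and $\sigma_j(n)\le n/s^j+Q$. Let $J$ be the largest integer with $s^J\le Y/Q^2$.

Put into $\mathcal B$ every $n\le Y$ such that $\sigma_j(n)+iQ\in\mathcal E$ for some $0\le j<J$ and $0\le i<s$. The numbers $\sigma_j(n)+iQ$ are at most $2Y/s^j$, so by Fact 2 there are at most $2sJQ^{-1/70}Y$ such $n$. For any other $n\le Y$ we have $f(\sigma_j(n))=f(s)f(\sigma_{j+1}(n))$ for all $j<J$, and hence
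\begin{equation}\label{descent}
f(n)=f(s)^Jf(\sigma_J(n)).
\end{equation}

Let $T=Y/Q^3\ge1$. Also put into $\mathcal B$ every $n\le Y$ for which the integer $i$ in the definition of $\sigma_J(n)$ lies outside $[T,s^J-T)$. These $n$ lie in at most $4T$ classes modulo $s^J$, so their number is at most $8TY/s^J\le8sY/Q$. Since $J=O(\log Q)$, the set $\mathcal B$ has the required size.

If $n,n'$ are as in the statement, then $n'=n+kQ$ with $|k|\le T$. So $n+iQ=n'+(i-k)Q$ with $0\le i-k<s^J$, which gives $\sigma_J(n)=\sigma_J(n')$. Fact 3 now follows from (\ref{descent}).

\medskip
To finish, we construct an approximate $g$th root of multiplication by $w$. The argument is in the spirit of the self-correction of approximate homomorphisms \cite{BLR}. Take $\rho$ from Lemma~\ref{root}, and let $\xi=w^{1/g}\ge1$ be the positive real root. For $n\in\mathbb N$ let $\tau(n)$ be the unique integer with
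\[
\tau(n)\equiv\rho n\pmod Q,\qquad\xi n\le\tau(n)<\xi n+Q.
\]
The map $\tau$ is injective, since $\tau(n)=\tau(n')$ implies that $n\equiv n'\pmod Q$ and $|n-n'|<Q$.

Put $V=Q^3$, and apply Fact 3 with $Y=2wV^2$. For $m,n\le V$, the integers $\tau(m)n$ and $m\tau(n)$ are at most $Y$, are congruent modulo $Q$, and differ by at most $QV\le Y/Q^2$. Every positive integer up to $Y$ has $Q^{o(1)}$ divisors. So the number of pairs $(m,n)$ for which one of these two products lies in $\mathcal B$ is at most $Q^{o(1)}|\mathcal B|=o(V^2)$. For all other pairs, Fact 3 gives
\[
\frac{f(\tau(m))}{f(m)}=\frac{f(\tau(n))}{f(n)}.
\]
Fixing a suitable $n$, we find $\omega\in\mu_g$ such that $f(\tau(m))=\omega f(m)$ for all but $o(V)$ integers $m\le V$.

Now let $m\le V/(2w)$. For $0\le i\le g$ the iterates of $\tau$ satisfy
\[
\xi^im\le\tau^i(m)\le\xi^im+gwQ\le V.
\]
As $\tau$ is injective, all but $o(V)$ of these $m$ satisfy
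\[
f(\tau^g(m))=\omega^gf(m)=f(m).
\]
On the other hand $\tau^g(m)\equiv wm\pmod Q$, so $\tau^g(m)=wm+kQ$ for some $0\le k\le gw$. By Fact 2 with $Y=V$, for all but $o(V)$ of these $m$ none of the numbers $wm,wm+Q,\dots,wm+gwQ$ lies in $\mathcal E$, and then $f(\tau^g(m))=f(wm)$. Some $m$ avoids both exceptional sets, and for it $f(wm)=f(m)$. Thus $f(w)=1$, contrary to the hypothesis.
\end{proof}

The only functions to which Theorem~\ref{main} cannot be applied in this way are automatic.

\begin{lemma}\label{witness}
If $f\in\mathcal M_g$ is not $b$-automatic, then there are a prime $\ell\mid b$ and a positive integer $w\equiv1\pmod{q_g(\ell)}$ with $f(w)\ne1$.
\end{lemma}

\begin{proof}
Suppose not, and let $\ell\mid b$. If $n\equiv n'\pmod{q_g(\ell)}$ and $\ell\nmid n$, choose $m\in\mathbb N$ with $mn\equiv1\pmod{q_g(\ell)}$. Then $f(mn)=f(mn')=1$, so $f(n)=f(n')$. If $b$ is a power of $\ell$, then $f$ is $b$-automatic by Example~\ref{mock}.

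Otherwise, for any prime $p$ we can choose distinct prime factors $\ell,\ell'$ of $b$ with $\ell\ne p$. Take $n\in\mathbb N$ with $n\equiv p\pmod{q_g(\ell)}$ and $n\equiv1\pmod{q_g(\ell')}$. Then $f(p)=f(n)=1$. So $f$ is constant, and is again automatic.
\end{proof}

\begin{corollary}\label{allcuts}
If $f\in\mathcal M_g$ is not $b$-automatic, then there is $\kappa>0$ such that for all $i,k\ge1$,
\[
\rank M_f(b^i-1,b^k)\ge\kappa\,2^{\min(i,k)/252}.
\]
\end{corollary}

\begin{proof}
Take $\ell$ and $w$ from Lemma~\ref{witness}. Let $j=\lfloor(\min(i,k)-1)/6\rfloor$ and $Q=\ell^j$. Then $Q\mid b^k$ and $Q^6\le b^i-1$. By Lemma~\ref{easy}(2) and Theorem~\ref{main} in base $\ell$, the rank exceeds $2^{j/42}$ when $j$ is large. The rank is always at least $1$, so a suitable $\kappa$ covers the remaining cases.
\end{proof}

\section{Applications}
\label{apps}

The matrix in Corollary~\ref{allcuts} describes the problem in which one party holds the first $i$ digits of an integer and the other holds the last $k$. Up to a constant factor, they can do no better than to send the shorter string.

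\begin{theorem}\label{comm}
If $f\in\mathcal M_g$ is not $b$-automatic, then for all $i,k\ge1$,
\[
\frac{\min(i,k)}{252}-O(1)\le\operatorname{CC}\big(M_f(b^i-1,b^k)\big)\le\min(i,k)\log_2b+O(1),
\]
where the implied constants depend only on $f$ and $b$. In particular, computing $\lambda$ from the two halves of an $N$-bit integer has communication complexity $\Theta(N)$.
\end{theorem}

\begin{proof}
The lower bound follows from (\ref{logrank}) and Corollary~\ref{allcuts}. For the upper bound, the party with fewer digits sends them all, and the other announces the value.

By Dirichlet's theorem there is a prime $w\equiv1\pmod{q_2(b)}$, and $\lambda(w)=-1$. (For $b=2$ we may take $w=17$.) So Theorem~\ref{main} applies to $\lambda$ in every base. By Lemma~\ref{easy}(1), $\lambda$ is not automatic, and the last assertion follows.
\end{proof}

\begin{theorem}\label{gap}
For every base $b$ and all sufficiently large $x$,
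\[
\mathcal A_{\lambda,b}(x)\ge x^{1/300}.
\]
Moreover, every $f\in\mathcal M_g$ is either $b$-automatic or satisfies
\[
\mathcal A_{f,b}(x)\ge x^{1/(300\log_2b)}
\]
for all sufficiently large $x$.
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $b^{7k+1}\le x$, so that $(b^{6k}+1)b^k\le x$ and $b^k\gg x^{1/7}$. As noted above, Theorem~\ref{main} applies to $\lambda$ in base $b$. With Lemma~\ref{easy}(1) it gives
\[
\mathcal A_{\lambda,b}(x)\ge\rank M_\lambda(b^{6k},b^k)>b^{k/42}\gg x^{1/294}.
\]
If $f$ is not $b$-automatic, take $\ell$ and $w$ from Lemma~\ref{witness}. Both parts of Lemma~\ref{easy}, and Theorem~\ref{main} in base $\ell$, give
\[
\mathcal A_{f,b}(x)\ge\rank M_f(b^{6k},b^k)\ge\rank M_f(\ell^{6k},\ell^k)>2^{k/42}\gg x^{1/(294\log_2b)}.
\qedhere
\]
\end{proof}

\begin{remark}
The gap fails if zeros are allowed. The indicator function of the powers of $3$ is completely multiplicative, and is not $2$-automatic by Cobham's theorem (see \cite{AS}). Its automaticity in base $2$ is $O(\log^2x)$, since an automaton need only recognize $O(\log x)$ words of length $O(\log x)$.
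\end{remark}

Because Theorem~\ref{main} bounds two-way communication, it also gives a weaker bound for nondeterministic automata.

\begin{corollary}\label{nfa}
There is $c>0$ such that the following holds for all large $x$. If a nondeterministic automaton accepts the binary expansion of a positive integer $n\le x$ exactly when $\lambda(n)=1$, then it has at least $\exp(c\sqrt{\log x})$ states.
\end{corollary}

\begin{proof}
Suppose that the automaton has $N$ states, and let $Q$ be the largest power of $2$ with $4Q^7\le x$. Sorting accepting runs by their state at the cut between the digits of $a$ and those of $r$, we write the set of $+1$ entries of $M_\lambda(2Q^6+1,Q)$ as a union of $N$ rectangles. With $\delta=\lfloor2r/Q\rfloor\in\{0,1\}$ we have
\[
\lambda(aQ+r)=-\lambda\big((2a+\delta)Q+(2r-\delta Q)\big).
\]
Pulling the rectangles back separately for the two values of $\delta$, we write the set of $-1$ entries of $M_\lambda(Q^6,Q)$ as a union of $2N$ rectangles. So this matrix is covered by $3N$ rectangles on which it is constant. Theorem~\ref{cover}, (\ref{logrank}) and Theorem~\ref{main} now give $\log^2(3N)\gg\log Q\gg\log x$.
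\end{proof}

\begin{thebibliography}{99}

\bibitem{AUY} A. V. Aho, J. D. Ullman and M. Yannakakis, \emph{On notions of information transfer in VLSI circuits}, Proc. 15th ACM Symposium on Theory of Computing (1983), 133--139.

\bibitem{AG} J.-P. Allouche and L. Goldmakher, \emph{Mock characters and the Kronecker symbol}, J. Number Theory 192 (2018), 356--372.

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{BBC} J. P. Bell, N. Bruin and M. Coons, \emph{Transcendence of generating functions whose coefficients are multiplicative}, Trans. Amer. Math. Soc. 364 (2012), 933--959.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993), 549--595.

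\bibitem{bourgain} J. Bourgain, \emph{M\"obius--Walsh correlation bounds and an estimate of Mauduit and Rivat}, J. Anal. Math. 119 (2013), 147--163.

\bibitem{coons} M. Coons, \emph{(Non)automaticity of number theoretic functions}, J. Th\'eor. Nombres Bordeaux 22 (2010), 339--352.

\bibitem{dubbe} T. Dubbe, \emph{The automaticity of the set of primes}, arXiv preprint, 2024.

\bibitem{edmonds} J. Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards 69B (1965), 73--77.

\bibitem{erdos} P. Erd\H{o}s, \emph{On the distribution function of additive functions}, Ann. of Math. 47 (1946), 1--20.

\bibitem{forster} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002), 612--625.

\bibitem{green} B. Green, \emph{On (not) computing the M\"obius function using bounded depth circuits}, Combin. Probab. Comput. 21 (2012), 942--951.

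\bibitem{HS} J. Hartmanis and H. Shank, \emph{Two memory bounds for the recognition of primes by automata}, Math. Systems Theory 3 (1969), 125--129.

\bibitem{karp} R. M. Karp, \emph{Some bounds on the storage requirements of sequential machines and Turing machines}, J. ACM 14 (1967), 478--489.

\bibitem{KK} O. Klurman and P. Kurlberg, \emph{A note on multiplicative automatic sequences}, C. R. Math. Acad. Sci. Paris 357 (2019), 752--755.

\bibitem{konieczny} J. Konieczny, \emph{On multiplicative automatic sequences}, Bull. Lond. Math. Soc. 52 (2020), 175--184.

\bibitem{li} S. Li, \emph{On completely multiplicative automatic sequences}, J. Number Theory 213 (2020), 388--399.

\bibitem{MS} K. Mehlhorn and E. M. Schmidt, \emph{Las Vegas is better than determinism in VLSI and distributed computing}, Proc. 14th ACM Symposium on Theory of Computing (1982), 330--337.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.

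\bibitem{mullner} C. M\"ullner, \emph{Automatic sequences fulfill the Sarnak conjecture}, Duke Math. J. 166 (2017), 3219--3290.

\bibitem{shallit} J. Shallit, \emph{Automaticity IV: sequences, sets, and diversity}, J. Th\'eor. Nombres Bordeaux 8 (1996), 347--367.

\bibitem{SB} J. Shallit and Y. Breitbart, \emph{Automaticity I: properties of a measure of descriptional complexity}, J. Comput. System Sci. 53 (1996), 10--25.

\bibitem{tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\end{thebibliography}

\end{document}
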